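\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\nubar}{\overline{\nu}}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[The consistency of K-energy minimizing movements]{A short proof of the
consistency of K-energy minimizing movements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Streets' theorem that a smooth solution of Calabi flow
is the $K$-energy minimizing movement of its initial potential. Over a short
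time the smooth flow nearly minimizes the functional defining one implicit Euler
step, and so lands near that step. Since the steps do not expand distances, the
errors at worst add up, and their sum tends to zero. The proof uses no theory of
weak gradient flows and no first variation of the distance.
\end{abstract}


\maketitle

\section{Introduction}

Fix a compact K\"ahler manifold $(M^{2n}, \omega, J)$, and write $\HH$ for the
set of smooth functions $\phi$ with
$\omega_\phi := \omega + \sqrt{-1}\,\partial\overline{\partial}\phi > 0$. The
scalar curvature of $\omega_\phi$ is denoted by $s_\phi$, and its average, which
depends only on $[\omega]$, by $\overline{s}$. The \emph{Calabi flow}
\cite{Calabi} is the equation
\begin{align} \label{flow}
\frac{\partial \phi}{\partial t} = s_\phi - \overline{s}.
\end{align}
Formally it is the downward gradient flow of the $K$-energy $\nu$. Building on
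work of Mayer \cite{Mayer}, Streets \cite{Streets1} constructed global weak
solutions in the metric completion $(\Hbar, d)$ of $\HH$. These
\emph{$K$-energy minimizing movements} are the limits
\begin{align} \label{KEMM}
\widetilde{\phi}_t = \lim_{m \to \infty} W_{t/m}^m(\phi_0),
\end{align}
where $W_\tau$ is the implicit Euler step of size $\tau$, recalled in
\S \ref{review}. Our purpose is to give a simpler proof of his consistency
theorem.

\begin{thm} \label{main} (\cite{Streets2} Theorem 1.1) On a compact K\"ahler
manifold $(M^{2n}, \omega, J)$, let $\phi_t \in \HH$, $0 \leq t < T$, be a smooth
solution of \eqref{flow}, and let $\widetilde{\phi}_t$ be the $K$-energy
minimizing movement starting at $\phi_0$. Then $\widetilde{\phi}_t = \phi_t$ for
every $t \in [0,T)$.
\end{thm}

We show directly that $W_{t/m}^m(\phi_0) \to \phi_t$, without assuming that the
limit \eqref{KEMM} exists. The argument also bounds the error in terms of the
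Calabi energy $\CC$.

\begin{cor} \label{rate} In the setting of Theorem \ref{main}, for $0 < t < T$
and $m \geq 1$,
\begin{align*}
d\big(W_{t/m}^m(\phi_0), \phi_t\big) \leq \frac{t}{\sqrt{m}}
\sqrt{\CC(\phi_0) - \CC(\phi_t)}.
\end{align*}
\end{cor}

The earlier proofs of Theorem \ref{main} compare the smooth flow with the limit
curve $\widetilde{\phi}_t$, and so need a theory of that curve. Streets
\cite{Streets2} uses Mayer's theorems on its speed, its contractivity and the
uniqueness of its direction of steepest descent. The shortest proof we know of is
that of Berman--Darvas--Lu (\cite{BDL} Proposition 6.1). They check that the
smooth flow satisfies an evolution variational inequality, which He \cite{He} had
also derived directly. This takes the first variation formula for $d$, a lower
bound for the initial derivative of $\nu$ along a $C^{1,1}$ geodesic, and an
approximation argument. They then apply the theorem of Ambrosio--Gigli--Savar\'e
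(\cite{AGS} Theorem 4.0.4) that the minimizing movement is the unique solution of
that inequality.

Here we compare the smooth flow with a single step $W_\tau$ instead, and none of
the tools just listed is needed. We quote only three facts: $\Hbar$ has
nonpositive curvature, the $K$-energy is convex, and Chen's inequality
\eqref{chen} holds. None of them mentions a flow, and Streets already uses all
three to construct minimizing movements. Everything else is proved below.

\begin{rmk} The principle that a gradient flow is characterized by dissipating
energy at the maximal rate is due to De Giorgi--Marino--Tosques \cite{DMT}. The
closest precedent for our argument is a theorem of Muratori--Savar\'e (\cite{MS}
Theorem 4.2): if a flow satisfying the evolution variational inequality exists,
then every curve of maximal slope coincides with it. Together with
\eqref{chen} and \cite{AGS}, this gives another route to Theorem \ref{main}. Their
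proof rests on short time estimates for that flow and on its contractivity. In
ours the map $W_\tau$ takes the place of the flow, and the corresponding facts
take a few lines each (Lemma \ref{resolvent}). Summing one-step errors is the
classical argument that consistency and stability imply convergence \cite{LR}. We
claim no novelty for the rate in Corollary \ref{rate}, since the general theory
gives comparable and better ones (\cite{MS}, \cite{AGS} Chapter 4).
\end{rmk}

The paper is arranged as follows. In \S \ref{review} we state the three quoted
facts, define $W_\tau$, and prove its two basic properties. In \S \ref{proofsec}
we estimate the error made in one step and deduce Theorem \ref{main} and
Corollary \ref{rate}.

\section{Background on K-energy minimizing movements} \label{review}

\subsection{The space of K\"ahler potentials}

The length of a smooth path $\phi_r$ in $\HH$ is
$\int \|\dot{\phi}_r\|_{\phi_r}\, dr$, where
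$\|\xi\|_\phi^2 = \int_M \xi^2\, \omega_\phi^n$. By Chen \cite{Chen1}, the infimum
of the lengths of paths joining two potentials defines a metric $d$. We write
$(\Hbar, d)$ for the completion.

\begin{thm} \label{npcthm} (\cite{CalabiChen}, \cite{Streets1} Lemma 5.9,
\cite{Darvas} Theorem 1) Any two points of $\Hbar$ are joined by a unique
constant speed minimizing geodesic $\gamma : [0,1] \to \Hbar$. For all
$x \in \Hbar$ and $\lambda \in [0,1]$,
\begin{align} \label{npc}
d^2(x, \gamma_\lambda) \leq (1-\lambda) d^2(x, \gamma_0) + \lambda d^2(x, \gamma_1)
- \lambda(1-\lambda) d^2(\gamma_0, \gamma_1).
\end{align}
\end{thm}

\subsection{The K-energy}

The $K$-energy, normalized by $\nu(0) = 0$, and the Calabi energy are given by
\begin{align} \label{energies}
\frac{d}{dr} \nu(\phi_r) = - \int_M (s_{\phi_r} - \overline{s})\, \dot{\phi}_r\,
\omega_{\phi_r}^n, \qquad
\CC(\phi) = \int_M (s_\phi - \overline{s})^2\, \omega_\phi^n,
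\end{align}
where $\phi_r$ is any smooth path in $\HH$.

\begin{thm} \label{chenthm} (\cite{Chen3} Theorem 1.2) For all
$\phi, \psi \in \HH$,
\begin{align} \label{chen}
\nu(\psi) \geq \nu(\phi) - \sqrt{\CC(\phi)}\, d(\phi, \psi).
\end{align}
\end{thm}

For $z \in \Hbar$, let $\nubar(z)$ be the infimum of $\liminf_j \nu(\psi_j)$ over
all sequences $\psi_j \in \HH$ converging to $z$. Passing to the limit in
\eqref{chen} gives
\begin{align} \label{chenbar}
\nubar(z) \geq \nu(\phi) - \sqrt{\CC(\phi)}\, d(\phi, z), \qquad
\phi \in \HH,\ z \in \Hbar.
\end{align}
In particular $\nubar > -\infty$, and taking $z = \phi$ shows that $\nubar = \nu$
on $\HH$. Thus $\nubar$ is the greatest lower semicontinuous extension of $\nu$.

\begin{thm} \label{convexthm} (\cite{Streets1} \S 5, \cite{BB} Theorem 1.1,
\cite{BDL} Theorem 1.2) The function $\nubar : \Hbar \to (-\infty, \infty]$ is
convex along the geodesics of Theorem \ref{npcthm}.
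\end{thm}

\subsection{The resolvent}

\begin{defn} For $x \in \Hbar$ and $\tau > 0$, the \emph{resolvent} $W_\tau(x)$ is
the minimizer over $z \in \Hbar$ of
\begin{align*}
\FF_{x,\tau}(z) = \nubar(z) + \frac{d^2(x,z)}{2\tau}.
\end{align*}
\end{defn}

To see that this makes sense, write $\FF = \FF_{x,\tau}$. Theorems \ref{npcthm}
and \ref{convexthm} show that along any geodesic
\begin{align} \label{strong}
\FF(\gamma_\lambda) \leq (1-\lambda) \FF(\gamma_0) + \lambda \FF(\gamma_1)
- \frac{\lambda(1-\lambda)}{2\tau} d^2(\gamma_0, \gamma_1).
\end{align}
The function $\FF$ is lower semicontinuous, finite on $\HH$, and bounded below by
\eqref{chenbar}. By \eqref{strong} with $\lambda = \frac12$, every minimizing
sequence is Cauchy. Hence there is exactly one minimizer, and $\nubar$ is finite
there.

The next lemma is standard (\cite{Jost}, \cite{Mayer}, \cite{AGS} \S 4.1). We
include its proof.

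\begin{lemma} \label{resolvent} For all $x, y, z \in \Hbar$ and $\tau > 0$,
\begin{align}
d^2(W_\tau(x), z) &\leq 2\tau \big( \FF_{x,\tau}(z) - \FF_{x,\tau}(W_\tau(x)) \big),
\label{growth}\\
d(W_\tau(x), W_\tau(y)) &\leq d(x,y). \label{contract}
\end{align}
\end{lemma}

\begin{proof}
Put $x' = W_\tau(x)$ and $y' = W_\tau(y)$. Apply \eqref{strong} to the geodesic
from $x'$ to $z$. Since $\FF(\gamma_\lambda) \geq \FF(x')$, dividing by $\lambda$
gives $(1-\lambda) d^2(x',z) \leq 2\tau (\FF(z) - \FF(x'))$. Letting
$\lambda \to 0$ proves \eqref{growth}.

Now add \eqref{growth} for the pair $(x, y')$ to \eqref{growth} for the pair
$(y, x')$. The $K$-energies cancel, leaving
\begin{align*}
2 d^2(x',y') \leq d^2(x,y') + d^2(y,x') - d^2(x,x') - d^2(y,y').
\end{align*}
If $p$ is the midpoint of $x$ and $y'$, the triangle inequality and \eqref{npc}
give
\begin{align*}
d^2(y,x') &\leq 2 d^2(y,p) + 2 d^2(x',p)\\
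&\leq d^2(x,y) + d^2(y,y') + d^2(x,x') + d^2(x',y') - d^2(x,y').
\end{align*}
The sum of the last two displays is \eqref{contract}, squared.
\end{proof}

\section{Proof of the Consistency Theorem} \label{proofsec}

Throughout this section $\phi_r$, $0 \leq r < T$, is a smooth solution of
\eqref{flow}, and $c(r) = \CC(\phi_r)$. All we use about this solution is that
$c$ is smooth and that, by \eqref{energies},
\begin{align} \label{identities}
\|\dot{\phi}_r\|^2_{\phi_r} = c(r), \qquad \frac{d}{dr} \nu(\phi_r) = -c(r).
\end{align}

\begin{lemma} \label{onestep} If $0 \leq a < a + \tau < T$, then
\begin{align*}
d^2\big(W_\tau(\phi_a), \phi_{a+\tau}\big) \leq
\tau \int_a^{a+\tau} \big( c(a) - c(r) \big)\, dr.
\end{align*}
\end{lemma}

\begin{proof}
Let $\FF = \FF_{\phi_a,\tau}$ and $I = \int_a^{a+\tau} c(r)\, dr$. By
\eqref{identities} we have $\nu(\phi_{a+\tau}) = \nu(\phi_a) - I$. The flow is
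itself a path from $\phi_a$ to $\phi_{a+\tau}$, so the Cauchy--Schwarz inequality
gives $d^2(\phi_a, \phi_{a+\tau}) \leq \tau I$. Therefore
\begin{align*}
\FF(\phi_{a+\tau}) \leq \nu(\phi_a) - \frac{I}{2}.
\end{align*}
On the other hand, with $\rho = d(\phi_a, W_\tau(\phi_a))$, inequality
\eqref{chenbar} gives
\begin{align*}
\FF(W_\tau(\phi_a)) \geq \nu(\phi_a) - \sqrt{c(a)}\, \rho + \frac{\rho^2}{2\tau}
\geq \nu(\phi_a) - \frac{\tau c(a)}{2}.
\end{align*}
Substituting both bounds into \eqref{growth} yields
$d^2(W_\tau(\phi_a), \phi_{a+\tau}) \leq \tau (\tau c(a) - I)$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t \in (0,T)$ and $m \geq 1$, and set $\tau = t/m$. By the triangle
inequality and \eqref{contract},
\begin{align*}
d\big(W_\tau^{k+1}(\phi_0), \phi_{(k+1)\tau}\big) \leq
d\big(W_\tau^{k}(\phi_0), \phi_{k\tau}\big)
+ d\big(W_\tau(\phi_{k\tau}), \phi_{(k+1)\tau}\big)
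\end{align*}
for $0 \leq k < m$, and hence
\begin{align} \label{sum}
d\big(W_\tau^m(\phi_0), \phi_t\big) \leq
\sum_{k=0}^{m-1} d\big(W_\tau(\phi_{k\tau}), \phi_{(k+1)\tau}\big).
\end{align}
Let $L = \max_{[0,t]} |c'|$. By Lemma \ref{onestep} each of the $m$ terms is at
most $\tau \sqrt{L\tau}$, so the sum is at most $t \sqrt{Lt/m}$. Letting
$m \to \infty$ in \eqref{KEMM} gives $\widetilde{\phi}_t = \phi_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
The integral in Lemma \ref{onestep} is nonnegative and equals
$-\frac12 c'(a) \tau^2 + o(\tau^2)$ as $\tau \to 0$. This recovers the well known
fact that $c$ is nonincreasing. Consequently the $k$-th term of \eqref{sum} is at
most $\tau \sqrt{c(k\tau) - c((k+1)\tau)}$. By the Cauchy--Schwarz inequality the
sum is at most $\tau \sqrt{m} \sqrt{c(0) - c(t)}$.
\end{proof}

\begin{rmk} Each of the three quoted facts is needed, in the sense that the other
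two and \eqref{identities} do not determine a curve from its initial point. In
the following model examples $c \equiv 1$.
\begin{enumerate}
\item On $\mathbb R$, the nonconvex energy $-|x|$ satisfies \eqref{chen}, and both
curves $r \mapsto \pm r$ satisfy \eqref{identities}.
\item On $\mathbb R^2$ with the maximum norm, where \eqref{npc} fails, the linear
energy $-x_1$ satisfies \eqref{chen}, and both curves $r \mapsto (r, \pm r)$
satisfy \eqref{identities}.
\item On Euclidean $\mathbb R^2$ with the linear energy $-x_1 - x_2$, both curves
$r \mapsto (r,0)$ and $r \mapsto (0,r)$ satisfy \eqref{identities}, but
\eqref{chen} fails along them.
\end{enumerate}
\end{rmk}

\end{document}
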